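\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\K}{\mathcal K}
\newcommand{\Ex}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Kolmogorov's theorem on every manifold]{Riesz means at the critical index: Kolmogorov's theorem on every manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on any Riemannian manifold of dimension $n\geq 2$, and along any prescribed sequence of radii, the Riesz means of critical order $(n-1)/2$ of some integrable function diverge at every point. On a closed manifold no smaller Orlicz class has this property, in contrast with Konyagin's theorem for the circle. The construction combines the oscillatory asymptotics of the kernel with an equidistribution argument for the phases produced by random point masses.
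\end{abstract}
\maketitle

\section{Introduction}

This note concerns the extension to eigenfunction expansions of Kolmogorov's theorem \cite{Kol}, that the Fourier series of an integrable function may diverge everywhere. In higher dimensions the part of the partial sums is played by the Riesz means at Bochner's critical index, see \cite[Chapter VII]{SW}.

Let $M$ be a smooth Riemannian manifold of dimension $n\geq 2$, without boundary but not necessarily compact or complete. Let $H$ be a nonnegative self-adjoint extension in $L^2(M)$ of $-\Delta$ on $C_c^\infty(M)$. This includes the Laplacian of a closed manifold, and the Dirichlet or Neumann Laplacian of any open subset of $\R^n$. The critical Riesz means are
\[
S_R=\Big(1-\frac{H}{R^2}\Big)_+^{\delta},\qquad \delta=\frac{n-1}2,\qquad R\geq 1 .
\]
They have smooth kernels, and $S_Rf(x)=\int_M S_R(x,y)f(y)\,dy$. This integral converges absolutely for all $f\in L^1$ when $M$ is closed. In general it will do so, for all $x$ and $R$, for the functions constructed below.

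Stein \cite{Stein} found $f\in L^1$ on the flat torus for which $S_Rf$ diverges almost everywhere. Such examples were then obtained by Babenko \cite{Bab} for constant coefficient operators in Euclidean domains, by Chen and Fan \cite{CF} for compact semisimple Lie groups, and by Chen, Fan and Zhang \cite{CFZ} for spheres. It was recently shown \cite{Z1,Z2} that the index which ensures almost everywhere convergence on all closed manifolds at once is $5/6$ for $n=2$ and $n/2$ for $n\geq 3$, so that \emph{some} manifolds have divergence even above $\delta$.

In the positive direction, Christ and Sogge \cite{CS} proved that on a closed manifold
\begin{equation}\label{eq:CS}
\big|\{|S_Rf|>\alpha\}\big|\leq C\|f\|_1/\alpha
\end{equation}
uniformly in $R$. Hence $S_Rf\to f$ in measure, and every $f\in L^1$ is recovered almost everywhere along a sequence of radii depending on $f$. This leaves the following questions.

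\begin{prob}\label{prob}
Does Kolmogorov's theorem hold for $S_R$ on every manifold? Is there a manifold on which one fixed sequence of radii recovers all integrable functions almost everywhere?
\end{prob}

\noindent We answer both.

\begin{thm}\label{main thm}
For any $M$ and $H$ as above and any sequence $R_k\to\infty$, there is a real-valued $f\in L^1(M)$ such that
\begin{equation}\label{eq:div}
\limsup_{k\to\infty}|S_{R_k}f(x)|=\infty\qquad\text{for every }x\in M .
\end{equation}
\end{thm}

The index cannot be raised, since on the flat torus the means of any larger order converge almost everywhere for all $f\in L^1$ \cite{SW}. For the circle, divergence along a prescribed sequence is due to Gosselin \cite{Gos} (almost everywhere) and Totik \cite{Tot} (everywhere). For $n\geq 2$ it is, as far as we know, new even for the torus and the sphere.

The function $f$ can be taken slightly better than integrable, by an amount that depends on the density of the sequence.

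\begin{thm}\label{thm:orlicz}
Assume that $R_1\geq 1$ and $R_{k+1}-R_k\geq 1$, and let $\nu(t)=\#\{k:R_k\leq t\}$. If $\varphi:[0,\infty)\to[1,\infty)$ is nondecreasing and
\[
\varphi(t)=o(\log\log\nu(t)),\qquad t\to\infty,
\]
then \eqref{eq:div} holds for a real-valued $f$ with $\int_M|f|\,\varphi(|f|)<\infty$.
\end{thm}

Thus any $\varphi=o(\log\log t)$ is allowed for $R_k=k$, and any $\varphi=o(\log\log\log t)$ for $R_k=2^k$. We do not know whether these rates are sharp. Theorem~\ref{main thm} follows by passing to a subsequence and taking $\varphi=1$.

On the circle, Konyagin \cite{Kon} proved that $\varphi=o(\log\log t)$ is allowed for every sequence, however sparse. Our last result is that this fails in higher dimensions, and that $L^1$ is the exact class in Theorem~\ref{main thm}.

\begin{thm}\label{thm:converse}
Let $M$ be closed, and let $\varphi:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a sequence $R_k\to\infty$ such that $S_{R_k}f\to f$ almost everywhere whenever $\int_M|f|\,\varphi(|f|)<\infty$.
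\end{thm}

As in \cite{Stein}, we look for a radius at which the waves issuing from many point masses arrive in phase. Kronecker's theorem, which supplies the radius there, says nothing about a prescribed sequence. We use instead random masses, a device of Kahane \cite{Kah} on the circle, together with Riesz products as in the Bohr--Jessen proof of Kronecker's theorem. The idea of treating the remaining points as a small set of divergence comes from Kahane and Katznelson, see \cite[\S II.3]{Kat}.

\section{The kernel}

Fix a compact set $X\subset M$. Take $r_0\in(0,1)$ so small that the balls $B(x,3r_0)$, $x\in X$, are normal coordinate balls lying in one compact subset of $M$. Set
\[
U=\bigcup_{x\in X}B(x,r_0),\qquad X'=\overline{\bigcup_{x\in X}B(x,2r_0)} .
\]
Constants may depend on $X$, but not on $R\geq1$ or on $x\in X$. We write $P=\sqrt H$ and $d=d(x,y)$, and $\omega$ denotes the area of the unit sphere in $\R^n$.

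We need two classical results. The first is H\"ormander's theorem \cite{Hor1}, valid for any nonnegative extension, that the spectral function of $P$ on the diagonal is $c_n\lambda^n+O(\lambda^{n-1})$ locally uniformly. It gives
\begin{equation}\label{eq:weyl}
\int_M|F(P)(x,y)|^2dy\leq C\sum_{j\geq 0}(1+j)^{n-1}\sup_{[j,j+1]}|F|^2 .
\end{equation}
If $F$ is bounded and rapidly decreasing, the $L^2$ norms in $y$ of $F(P/R)(x,y)$ and of $\Delta_y^nF(P/R)(x,y)$ are therefore $O(R^{n/2})$ and $O(R^{n/2+2n})$. By interior elliptic regularity and the Gagliardo--Nirenberg inequality,
\begin{equation}\label{eq:crude}
|F(P/R)(x,y)|+R^{-1}|\nabla_yF(P/R)(x,y)|\leq C_FR^n,\qquad y\in X'.
\end{equation}
Elliptic regularity also shows that for $g\in C_c^\infty(M)$, the functions $S_Rg$ are bounded on $X$ uniformly in $R$ and converge pointwise to $g$.

The second result is Hadamard's parametrix \cite[\S17.4]{Hor2}, \cite[\S\S2.4, 3.1]{Sog}, in the following form. There are an integer $J$ and smooth functions $\alpha_j(x,y)$, with $\alpha_0(x,x)=1$, such that if
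\[
F(\lambda)=G(\lambda^2)=\int a(t)\cos(t\lambda)\,dt,\qquad a\in C_c^\infty(-r_0,r_0),
\]
then $F(P)(x,y)=0$ for $d\geq r_0$, while for $d<r_0$
\begin{equation}\label{eq:had}
F(P)(x,y)=\sum_{j=0}^J\alpha_j(x,y)h_j(d)+O(\|a\|_1),
\end{equation}
where
\[
h_j(|z|)=\frac{(-1)^j}{(2\pi)^n}\int_{\R^n}e^{iz\cdot\xi}\,G^{(j)}(|\xi|^2)\,d\xi .
\]
The choice of $H$ is irrelevant here: for $|t|<r_0$, a smooth wave starting near $x$ has compact support and so stays in the domain of $H$.

Let $m(\lambda)=(1-\lambda^2)_+^\delta$, and let $\K(|z|)$ be the inverse Fourier transform of $m(|\xi|)$ in $\R^n$. Then $\K(r)$ is a positive multiple of $r^{1/2-n}J_{n-1/2}(r)$, see \cite[Chapter IV]{SW}. So the Euclidean kernel $\K_R(r)=R^n\K(Rr)$ satisfies
\begin{equation}\label{eq:bessel}
r^n\K_R(r)=\kappa\cos(Rr-\theta)+O\Big(\frac1{1+Rr}\Big),\qquad \theta=\frac{n\pi}2,
\end{equation}
with $\kappa=\kappa(n)>0$.

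\begin{lem}\label{lem:kernel}
For $x\in X$ we have
\[
S_R(x,y)=\big(\K_R(d)+O(d^{1-n})\big)\one_{d<r_0}+E_R(x,y),
\]
where $\|E_R(x,\cdot)\|_{L^2(M)}\leq C$.
\end{lem}

\begin{proof}
Write $m(\lambda)=\int\beta(t)\cos(t\lambda)\,dt$. The function $\beta$ is a multiple of $|t|^{-\delta-1/2}J_{\delta+1/2}(|t|)$. It is smooth and integrable, and away from $0$ it is a sum of $e^{\pm it}$ times symbols of order $-\delta-1$.

Fix an even $\rho\in C_c^\infty(-r_0,r_0)$ equal to $1$ near $0$. Split $m(\lambda/R)=F(\lambda)+F_1(\lambda)$, where $F$ corresponds to $a(t)=\rho(t)R\beta(Rt)$, so that $\|a\|_1\leq C$. Integration by parts gives
\[
|F_1(\lambda)|\leq CR^{-\delta}(1+|\lambda-R|)^{-n},\qquad\lambda\geq 0 .
\]
Since $2\delta=n-1$, \eqref{eq:weyl} shows that $F_1(P)(x,\cdot)$ is bounded in $L^2$. In the same way, by Plancherel's theorem, $h_0-\K_R$ is bounded in $L^2(r^{n-1}dr)$.

It remains to examine \eqref{eq:had}. We have $h_0(r)=0$ for $r\geq r_0$, and integration by parts in $\xi$ gives $h_j'(r)=-\frac r2h_{j-1}(r)$. Hence $h_j=\mathcal I^jh_0$, where
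\[
\mathcal Ih(r)=\frac12\int_r^{r_0}h(s)\,s\,ds .
\]
By Hardy's inequality $\mathcal I$ is bounded on $L^2((0,r_0),r^{n-1}dr)$. It also maps functions of size $O(r^{-n})$ to functions of size $O(r^{1-n})$. As $\K_R(r)=O(r^{-n})$, each $h_j$ with $j\geq 1$ is $O(r^{1-n})$ plus a function bounded in $L^2(r^{n-1}dr)$. Finally, $\alpha_0=1+O(d)$.
\end{proof}

We deduce a version of Dini's test.

\begin{lem}\label{lem:dini}
Let $v$ be bounded with compact support, and let $x\in X$. If the mean of $v$ over the geodesic sphere of radius $r$ about $x$ is $\ell+O(r)$ as $r\to0$, then $S_Rv(x)\to\ell$.
\end{lem}

\begin{proof}
In polar coordinates,
\[
I_R(v):=\int_{d<r_0}\K_R(d)v(y)\,dy=\int_0^{r_0}\K_R(r)r^{n-1}\big(\omega\ell+r\psi(r)\big)\,dr
\]
with $\psi$ bounded. The improper integral $\omega\int_0^\infty\K(r)r^{n-1}dr$ converges by \eqref{eq:bessel}, so it equals its Gauss sum, which is $m(0)=1$. The term containing $\psi$ tends to $0$ by \eqref{eq:bessel} and the Riemann--Lebesgue lemma. Thus $I_R(v)\to\ell$.

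In particular $S_Rv(x)-I_R(v)\to0$ when $v\in C_c^\infty(M)$. By Lemma~\ref{lem:kernel} and H\"older's inequality, this difference is always $O(\|v\|_{2n}+\|v\|_2)$. By density it tends to $0$ for every bounded $v$ of compact support.
\end{proof}

\section{The case of good points}

Let $N$ be a large integer and $Q=4^N$. Suppose that we are given radii $\rho_1<\dots<\rho_Q$ with
\begin{equation}\label{eq:sep}
\rho_1\geq N^2,\qquad \rho_{i+1}-\rho_i\geq N^2 .
\end{equation}
For points $y_1,\dots,y_N\in U$, put
\[
\mu=\frac{|U|}N\sum_{j=1}^N\delta_{y_j},\qquad A=\frac{\kappa\omega}{10n}\log N .
\]
We call $x\in X$ ``good'' if $\re S_{\rho_i}\mu(x)>3A$ for some $i\leq Q$. The other points of $X$ form a compact set $\Ex$.

\begin{prop}\label{prop:good}
For $N\geq N_0(X)$, the points $y_j$ can be chosen so that $|\Ex|\leq C/\log N$.
\end{prop}

\begin{proof}
Take $y_1,\dots,y_N$ independent and uniformly distributed in $U$. By Fubini's theorem it suffices to show that $\Prob(x\in\Ex)\leq C/\log N$ for each $x\in X$.

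Fix $x$. Let $r_1=(N\log N)^{-1/n}$, so that $\rho_ir_1\geq1$, and define
\[
c_i(y)=\cos(\rho_id-\theta)\one_{r_1\leq d<r_0},\qquad s_i(y)=\re S_{\rho_i}(x,y)\one_{d\geq r_1}.
\]
The area of the geodesic sphere of radius $r$ is $\omega r^{n-1}(1+O(r))$ and has a bounded derivative in $r$. Integrating by parts in $r$ and using \eqref{eq:sep}, we find
\begin{equation}\label{eq:orth}
\int_Uc_i=O(N^{-2}),\qquad \int_Uc_ic_l=O(N^{-2})\quad(i\neq l).
\end{equation}
Lemma~\ref{lem:kernel} and \eqref{eq:bessel} give
\begin{equation}\label{eq:var}
\int_Us_i^2\leq Cr_1^{-n}=CN\log N ,
\end{equation}
and also
\begin{equation}\label{eq:mean}
\begin{split}
\int_Us_i(1+c_i)&=\kappa\omega\int_{r_1}^{r_0}\big(\cos(\rho_ir-\theta)+\cos^2(\rho_ir-\theta)\big)\frac{dr}r+O(1)\\
&=\frac{\kappa\omega}2\log\frac1{r_1}+O(1)\ \geq\ 5A-O(1).
\end{split}
\end{equation}

Let $w_i=(1+c_i)/\gamma_i$, where $\gamma_i=1+O(N^{-2})$ is chosen so that $w_i$ has mean $1$ on $U$. Then $0\leq w_i\leq 3$. Consider the random variables
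\[
W_i=\prod_{j=1}^Nw_i(y_j),\qquad Z_i=\frac{|U|}N\sum_{j=1}^Ns_i(y_j).
\]
If the probability measure is multiplied by $W_i$, the points $y_j$ remain independent and have density $w_i/|U|$. For this new measure, $Z_i$ has mean $\int_Us_iw_i\geq 4A$ by \eqref{eq:mean}, and variance at most $\frac{|U|}N\int_Us_i^2w_i\leq C\log N$ by \eqref{eq:var}. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\E\big(W_i\one_{Z_i\leq 3A}\big)\leq C/\log N .
\end{equation}

Next we show that the average $W=Q^{-1}\sum_iW_i$ is close to $1$. We have $\E W_i=1$ and $\E W_i^2\leq 3^N$. For $i\neq l$, \eqref{eq:orth} gives
\[
\E W_iW_l=\big(1+O(N^{-2})\big)^N=1+O(1/N).
\]
Therefore $\E(W-1)^2\leq(3/4)^N+C/N$.

Let $\mathcal B$ be the event that $Z_i\leq3A$ for all $i$. Averaging \eqref{eq:cheb} over $i$, we obtain
\[
\Prob(\mathcal B)\leq\E(W\one_{\mathcal B})+\E|W-1|\leq C/\log N .
\]
The probability that some $y_j$ lies in $B(x,r_1)$ is at most $CNr_1^n=C/\log N$. If none does, then $Z_i=\re S_{\rho_i}\mu(x)$ for all $i$, and $x$ is good unless $\mathcal B$ occurs.
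\end{proof}

\section{Covering the exceptional set}

Let $R_k$ be as in Theorem~\ref{thm:orlicz}, and write $L(t)=\log\log\nu(t)$.

The set $\Ex$ cannot simply be covered by a positive bump, since this might cancel the large values at the good points. We use a rapidly oscillating square wave, which is invisible at the radii $\rho_i$. We make it asymmetric, so that its Riesz means stay away from zero at the jumps as well.

\begin{prop}\label{prop:block}
There are $c=c(n)>0$ and $C_X\geq1$ with the following property. For all sufficiently large $T$ there are a real $g\in C_c^\infty(M)$ supported in $X'$ and an integer $k_*$ such that
\[
\|g\|_1\leq C_X,\qquad\|g\|_\infty\leq T^{3n^2},\qquad \min_{x\in X}\max_{k\leq k_*}|S_{R_k}g(x)|>cL(T).
\]
\end{prop}

\begin{proof}
Take $N=\lfloor\frac12\log\nu(T)\rfloor$ and $\rho_i=R_{iN^2}$ for $i\leq 4^N$. Then \eqref{eq:sep} holds. Since $N^24^N\leq e^{2N}\leq\nu(T)$, all the $\rho_i$ are at most $T$. Moreover $A\geq cL(T)$. Choose the points $y_j$ by Proposition~\ref{prop:good}.

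Let $\epsilon=T^{-n-2}$ and
\[
u=\frac{|U|}N\sum_{j=1}^N\frac{\one_{B(y_j,\epsilon)}}{|B(y_j,\epsilon)|}.
\]
By \eqref{eq:crude}, $|S_{\rho_i}u-S_{\rho_i}\mu|\leq1$ on $X$ for all $i$. We have $\|u\|_1=|U|$ and $\|u\|_\infty\leq CT^{n(n+2)}$. Since $T\geq N^2$, each of the $N$ terms of $u$ has height at least $8A$.

Choose $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$, equal to $1$ near $\Ex$, and with $\int\chi\leq C/\log N$. Let $q$ be the function of period $1$ which equals $3$ on $[0,\frac14)$ and $-1$ on $[\frac14,1)$; it has mean zero. Fix a Morse function $\Xi$ on $M$, and set
\[
v=2A\,\chi\cdot q(\tau\Xi+\sigma).
\]
Here $\tau$ is large, and $\sigma=\sigma(\tau)$ is chosen so that the jumps of $q$ correspond to regular levels of $\Xi$ in $\overline U$.

The image of the volume on $U$ under $\Xi$ is absolutely continuous. So the Riemann--Lebesgue lemma shows that $v\to0$ weakly in $L^2(U)$ as $\tau\to\infty$. The functions $S_{\rho_i}(x,\cdot)$, with $x\in X$ and $i\leq Q$, form a compact subset of $L^2(U)$. We may therefore fix $\tau$ so that $|S_{\rho_i}v|\leq1$ on $X$ for all $i$. Note that $\|v\|_1\leq C$ and $\|v\|_\infty\leq6A$.

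Put $g_0=u+v$. We claim that for each $x\in X$ there is $k$ with
\begin{equation}\label{eq:claim}
|S_{R_k}g_0(x)|>A .
\end{equation}
If $x$ is good, then $\re S_{\rho_i}g_0(x)>3A-2>A$ for some $i$.

Suppose that $x\in\Ex$. Near $x$, either $v$ is constant, equal to $6A$ or $-2A$, or it takes these two values on the two sides of a smooth hypersurface through $x$. So its spherical means about $x$ are $\ell_v+O(r)$, with $\ell_v\in\{6A,-2A,2A\}$. Likewise the indicator function of each $B(y_j,\epsilon)$ has spherical means $0$, $\frac12$ or $1$, up to $O(r)$. So those of $u$ are $\ell_u+O(r)$, with $\ell_u=0$ or $\ell_u\geq4A$. In all cases $|\ell_u+\ell_v|\geq2A$, and Lemma~\ref{lem:dini} gives \eqref{eq:claim} for all large $k$.

The functions $S_{R_k}g_0$ are continuous and $X$ is compact, so finitely many $k$ suffice in \eqref{eq:claim}. By \eqref{eq:crude}, these strict inequalities survive a small change of $g_0$ in $L^1(X')$. We take for $g$ a close enough smooth approximation with $\|g\|_\infty\leq\|g_0\|_\infty$.
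\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orlicz}]
Let $B=3n^2$. There are arbitrarily large $T$ with $L(T^B)\leq2L(T)$. Otherwise $L(T_0^{B^j})$ would grow exponentially in $j$ for some $T_0$, whereas $\nu(t)\leq t$ shows that it is $O(j)$. Along these values of $T$,
\begin{equation}\label{eq:phi}
\varphi(T^B)=o(L(T)).
\end{equation}

Let $X_1\subset X_2\subset\cdots$ be compact sets with union $M$. We construct numbers $t_j>0$, functions $g_j$ and integers $1=k_0<k_1<\cdots$ by induction. Given those with index below $j$, the quantities
\begin{align*}
M_j&=\sup\Big\{\Big|\sum_{i<j}t_iS_Rg_i(x)\Big|:\ x\in X_j,\ R\geq1\Big\},\\
D_j&=1+\sup\big\{|S_R(x,y)|:\ x\in X_j,\ y\in X_j',\ 1\leq R\leq R_{k_{j-1}}\big\}
\end{align*}
are finite. By \eqref{eq:phi} we can choose a large $T_j$ such that the number $t_j=(M_j+j+1)/(cL(T_j))$ satisfies
\begin{equation}\label{eq:small}
t_j\,C_{X_j}D_j\,\varphi(T_j^B)\leq4^{-j}.
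\end{equation}
Let $g_j$ and $k_j>k_{j-1}$ be given by Proposition~\ref{prop:block} for $X_j$ and $T_j$. Define
\[
f=\sum_{j\geq1}t_jg_j .
\]

By \eqref{eq:small}, $\sum_j2^jt_j\|g_j\|_1<\infty$. Hence almost everywhere the sequence $2^jt_j|g_j|$ has a largest term, and this term bounds $|f|$. Since $2^jt_j\leq1$, it follows that
\[
\int|f|\,\varphi(|f|)\leq\sum_j2^jt_j\|g_j\|_1\,\varphi(T_j^B)\leq1 .
\]

For $x\in X_j$ and $1\leq R\leq R_{k_j}$, \eqref{eq:small} gives
\[
\sum_{i>j}t_i\int|S_R(x,y)g_i(y)|\,dy\leq\sum_{i>j}t_iC_{X_i}D_i<1 .
\]
In particular the integral defining $S_Rf(x)$ converges absolutely for all $x$ and $R$. Moreover, for each $x\in X_j$ there is $k\leq k_j$ with
\[
|S_{R_k}f(x)|\geq t_j\,cL(T_j)-M_j-1=j .
\]
Every $x\in M$ lies in $X_j$ for all large $j$, so \eqref{eq:div} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}

Now $M$ is closed. If $R_{k+1}\geq2R_k$, then
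\begin{equation}\label{eq:L2}
\big\|\sup_k|S_{R_k}h|\big\|_2\leq C\|h\|_2 .
\end{equation}
Indeed, $\sum_k|m(\lambda/R_k)-e^{-\lambda^2/R_k^2}|^2$ is bounded, and the maximal function of the heat semigroup is bounded on $L^2$. By density, $S_{R_k}h\to h$ almost everywhere for $h\in L^2$.

The next lemma is a weak type estimate whose constant does not depend on the height of the function. It uses the continuity of $m$, which fails when $n=1$.

\begin{lem}\label{lem:weak}
For each $T\geq1$ there is $\Lambda(T)\geq2$ such that if $R_1\geq1$, $R_{k+1}\geq\Lambda(T)R_k$, $|h|\leq T$ and $\alpha\geq1/T$, then
\[
\big|\{\sup_k|S_{R_k}h|>\alpha\}\big|\leq C\|h\|_1/\alpha ,
\]
where $C$ depends only on $M$.
\end{lem}

\begin{proof}
Write $m=m_0+m_1$, where $m_0$ is an even Schwartz function whose Fourier transform is supported in some interval $[-I,I]$, and
\[
|m_1(\lambda)|\leq T^{-1}\min(\lambda,\lambda^{-1}),\qquad\lambda\geq0 .
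\]
This is possible because $m$ is continuous, compactly supported and smooth near $0$. One convolves $m$ with a band-limited approximate identity, and restores the value at $0$ by adding a small multiple of a fixed band-limited function.

Put $F_k=m_0(P/R_k)$ and $G_k=m_1(P/R_k)$. Then $\|G_k\|\leq1/T$ on $L^2$, and $\sum_k\|G_kb\|_2^2\leq CT^{-2}\|b\|_2^2$ for all $b\in L^2$. By finite propagation speed, the kernel of $F_k$ vanishes for $d>I/R_k$.

We may assume that $\alpha>\|h\|_1/|M|$. Take the Calder\'on--Zygmund decomposition $h=g+b$, $b=\sum_jb_j$, at height $\alpha$. Thus $\|g\|_2^2\leq C\alpha\|h\|_1$. The $b_j$ have mean zero, are bounded by $2T$, and live on disjoint sets contained in balls $B_j$ of radius $r_j$, with
\[
\sum_j\|b_j\|_1\leq2\|h\|_1,\qquad\sum_j|B_j|\leq C\|h\|_1/\alpha .
\]
In particular
\begin{equation}\label{eq:bL2}
T^{-2}\|b\|_2^2\leq4T^{-1}\|h\|_1\leq4\alpha\|h\|_1 .
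\end{equation}
By \eqref{eq:L2}, \eqref{eq:bL2} and Chebyshev's inequality, $\sup_k|S_{R_k}g|$ and $\sup_k|G_kb|$ satisfy the required bound. It remains to treat $\sup_k|F_kb|$.

If $R_kr_j\leq1$, then $F_kb_j$ is supported in a ball of radius $(I+1)/R_k$. The gradient bound \eqref{eq:crude} and the vanishing mean of $b_j$ then give
\[
\|F_kb_j\|_1\leq C_TR_kr_j\|b_j\|_1 .
\]
Choose $\eta\in(0,1]$ with $C_T\eta\leq1$, and set $\Lambda(T)=\max(2,I/\eta)$. We divide the pairs $(k,j)$ into three classes.

i) $R_kr_j\geq I$. Then $F_kb_j$ is supported in the double of $B_j$. These balls have total measure at most $C\|h\|_1/\alpha$.

ii) $R_kr_j\leq\eta$. Summing a geometric series in $k$, the sum of $\|F_kb_j\|_1$ over these pairs is at most $2\sum_j\|b_j\|_1\leq4\|h\|_1$.

iii) $\eta<R_kr_j<I$. For each $j$ this holds for at most one $k$. Let $b^{(k)}$ be the sum of the $b_j$ that correspond to $k$; these functions have disjoint supports. Since $F_k=S_{R_k}-G_k$, the Christ--Sogge estimate \eqref{eq:CS} and \eqref{eq:bL2} give
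\[
\sum_k\big|\{|F_kb^{(k)}|>\alpha/4\}\big|\leq C\sum_k\Big(\frac{\|b^{(k)}\|_1}\alpha+\frac{\|b^{(k)}\|_2^2}{T^2\alpha^2}\Big)\leq\frac{C\|h\|_1}\alpha .
\]
Together the three classes prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Choose an increasing sequence $T_j\geq2^j$ with $\varphi(T_j)\geq8^j$. Define
\[
R_1=1,\qquad R_{k+1}=R_k\max_{j\leq k}\Lambda(T_{j+1}).
\]
Given $f$ with $\int|f|\,\varphi(|f|)<\infty$, write $f=\sum_{j\geq0}h_j$, where
\[
h_0=f\one_{|f|\leq T_1},\qquad h_j=f\one_{T_j<|f|\leq T_{j+1}}\quad(j\geq1).
\]
Then $\|h_j\|_1\leq C_f8^{-j}$. For $j\geq1$ we apply Lemma~\ref{lem:weak} to $h_j$ and the radii $R_k$ with $k\geq j$, and we apply \eqref{eq:CS} to each of the earlier radii. This gives
\[
\big|\{\sup_k|S_{R_k}h_j|>2^{-j}\}\big|\leq CC_f\,j\,4^{-j}.
\]
By the Borel--Cantelli lemma, at almost every $x$ we have $\sup_k|S_{R_k}h_j(x)|\leq2^{-j}$ for all large $j$. Each $h_j$ lies in $L^2$, so $S_{R_k}h_j\to h_j$ almost everywhere. Dominated convergence in the series $S_{R_k}f(x)=\sum_jS_{R_k}h_j(x)$ now shows that $S_{R_k}f(x)\to f(x)$ for almost every $x$.
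\end{proof}

\end{document}
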